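\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{times}

\title{Hurewicz tests in products: a transfer principle and a finite basis theorem.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bS}{{\bf\Sigma}}
\newcommand{\bP}{{\bf\Pi}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\pot}{\mbox{pot}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\epf}{\hfill$\square$\bigskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defis}[thm]{Definitions}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\maketitle

\noindent{\footnotesize{\bf Abstract.} We prove a general principle which turns one-dimensional Hurewicz theorems into Hurewicz theorems for potential complexity in countable products. It follows that every potential Wadge class of Borel functions with values in a better quasi-order is characterized by finitely many tests. This contains Lecomte's theorem on potential Wadge classes of sets, and covers all finite Borel partitions. It fails for countable partitions. We also obtain a Solecki dichotomy in products.}\bigskip

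This article pursues the question studied by D. Lecomte in [Le1]: can the potential complexity of a Borel object in several variables be recognized by Hurewicz tests? Our reference for descriptive set theory is [K]. We first extend the definitions of [Le1] from sets to functions. A function with values in a quasi-order $Q$ is called Borel if its range is countable and its fibers are Borel. Throughout, $2\leq d\leq\omega$, the $X_i$ are nonempty Polish spaces, and $X=\prod_{i<d}X_i$.\bigskip

\noindent{\bf Definitions.} {\it (a) Let $A,B$ be $Q$-valued Borel functions on nonempty zero-dimensional Polish spaces. We write $A\leq_W B$ if there is a continuous $r$ such that $A\leq B\circ r$ pointwise. A {\rm Wadge ideal} is a class of such functions which is closed downwards under $\leq_W$ and closed under countable direct sums.\smallskip

\noindent (b) A {\rm refinement} is a sequence $\tau=(\tau_i)_{i<d}$, where $\tau_i$ is a zero-dimensional Polish topology on $X_i$ containing the given one. We put $X^\tau=\prod_{i<d}(X_i,\tau_i)$. If $F:X\to Q$ is Borel, $F^\tau$ is $F$ viewed as a function on $X^\tau$. We say that $F$ is $\pot(\Gamma)$ if $F^\tau\in\Gamma$ for some $\tau$.}\bigskip

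For every $B$, the class $\{A: A\leq_W B\}$ is a Wadge ideal. When $Q$ consists of two incomparable points, these classes are the usual Wadge classes of Borel sets.

Potential classes were introduced by A. Louveau because they are invariants of Borel reducibility between equivalence relations. As pointed out in [Le1], the same motivation applies to Borel structures in general. If a Borel structure has finitely many relations, then the map sending a tuple of a given finite length to the list of the relations it satisfies is a finite Borel partition. The property of being $\pot(\Gamma)$ passes downwards along Borel reductions. The Wadge degree of a partition says more than the degrees of its pieces. For instance, given two disjoint open sets, it records whether their closures meet.\bigskip

In dimension one, A. Louveau and J. Saint Raymond found tests for all Wadge classes of Borel sets ([Lo-SR1], [Lo-SR2]). In the plane, [Le1] treats the differences of open sets and the $G_\delta$ sets, under restrictions on the set being tested. Lecomte later removed these restrictions, first for the Borel classes in [Le3], and then in general in [Le4].\bigskip

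\noindent{\bf Theorem} (Lecomte). {\it Let $\Gamma$ be a non self-dual Wadge class of Borel sets. There are disjoint Borel sets $S_0,S_1\subseteq(d^\omega)^d$ such that, for any $X$ and any disjoint analytic $A_0,A_1\subseteq X$, exactly one of the following holds: $A_0$ is separable from $A_1$ by a $\pot(\Gamma)$ set, or some product of continuous maps $u_i:d^\omega\to X_i$ sends $S_0$ into $A_0$ and $S_1$ into $A_1$.}\bigskip

The test lives on a closed subset of the product, and by [Le2] one cannot ask for a reduction on the whole product. The proof in [Le4] rebuilds the one-dimensional theory inside the product. It uses Louveau's description of the Wadge classes of sets, effective descriptive set theory, and the representation theorem of [D-SR]. Later work concerns injectivity, colorings and unions of rectangles (see [G-L-T-Z] and its references). To our knowledge, no analogue was known for partitions into three or more pieces, where the Wadge order is no longer almost linear.\bigskip

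We show that the passage from one variable to several is a general phenomenon, which does not depend on the class being tested. Put $Z=3^\omega$. For $z\in 3^{\leq\omega}$, let $\bar z\in 2^{\leq\omega}$ be obtained by deleting the 2's from $z$. In Section 1 we define Cantor spaces $K_i$, a closed set $\E\subseteq\prod_{i<d}K_i$ and a map $\lambda:\E\to 2^{\leq\omega}$. A map $u:\E\to X$ is {\it rectangular} if it is the restriction of a product of continuous maps $u_i:K_i\to X_i$. The transfer principle is the following.\bigskip

\noindent{\bf Theorem 1.3} {\it Let $(\gamma,z)\mapsto h_\gamma(z)$ be continuous from $\omega^\omega\times Z$ into $X$. Assume that, for every refinement $\tau$, some $h_\gamma$ is continuous into $X^\tau$. Then there are continuous maps $g:\E\to\omega^\omega$ and $a:\E\to Z$ such that $\overline{a(e)}=\lambda(e)$ for all $e$, and $e\mapsto h_{g(e)}(a(e))$ is rectangular.}\bigskip

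A {\it pattern} is a Borel function $G:2^{\leq\omega}\to Q$. We identify it with the function $z\mapsto G(\bar z)$ on $Z$. These are the conciliatory functions of [Du] and [Ki-M]. The test attached to $G$ is $G\circ\lambda$, and we write
$$G\sqsubseteq F\ \Leftrightarrow\ \mbox{there is a rectangular }u:\E\to X\mbox{ such that }G\circ\lambda\leq F\circ u.$$
Recall that $Q$ is a {\it better quasi-order} (bqo) if, for every locally constant $c:[\omega]^\omega\to Q$, there is $N$ with $c(N)\leq c(N\setminus\{\min N\})$. Finite quasi-orders and well-orders are examples. Our main result is the following.\bigskip

\noindent{\bf Theorem 3.3} {\it Let $Q$ be a bqo and $\Gamma$ a Wadge ideal of $Q$-valued functions. There is a finite set $\cal G$ of patterns, pairwise $\leq_W$-incomparable, such that for any $d$, any $X$ and any Borel $F:X\to Q$, exactly one of the following holds:\smallskip

\noindent (a) $F$ is $\pot(\Gamma)$,\smallskip

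\noindent (b) $G\sqsubseteq F$ for some $G\in\cal G$.}\bigskip

This comes from an exact formula: the least Wadge degree that $F$ takes under refinement is the supremum of the degrees of the tests which reduce to $F$ (Theorem 3.2). A version for analytic targets (Theorem 3.1) gives a new proof of Lecomte's theorem. The hypothesis on $Q$ cannot be dropped, since the tests do not suffice when $Q$ is an infinite antichain (Proposition 3.5).

Theorem 1.3 also applies to functions with uncountable range. Let $J:2^{\leq\omega}\to 2^\omega$ send a sequence to the set of integers that it enumerates (see Section 3). A function is {\it countably continuous} if its domain is covered by countably many sets on each of which it is continuous.\bigskip

\noindent{\bf Theorem 3.7} {\it Let $Y$ be Polish and $f:X\to Y$ Borel measurable. Exactly one of the following holds:\smallskip

\noindent (a) $f$ is countably continuous on $X^\tau$ for some refinement $\tau$,\smallskip

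\noindent (b) there are a rectangular $u:\E\to X$ and a partial continuous map $\theta$ from $\E\times Y$ into $2^\omega$ such that $J(\lambda(e))=\theta(e,f(u(e)))$ for all $e\in\E$.}\bigskip

The obstacle to applying Theorem 1.3 is that it needs an analytic family of maps, whereas ``$h$ is a reduction'' involves a universal quantifier over reals. Section 2 overcomes this. There we use Borel determinacy, Shoenfield absoluteness, and the one-dimensional normal form theorem of T. Kihara and A. Montalb\'an. Everything is proved in ZFC. We do not claim that the maps $u_i$ are injective.

\section{Amalgamation of continuous maps.}

We write $N_s$ for the set of infinite sequences extending $s$. We will often use the following fact ([K, 13.1--13.5]). Given countably many refinements and countably many Borel subsets of the factors, there is a refinement which is finer than all of them and makes these sets open.

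The space below is a variant of the trees with acyclic levels of [Le3] and [Le4], which go back to the graph $\mathbb{G}_0$ of [K-S-T]. Let $*$ be a new symbol. We choose finite sets $E_n$ of sequences of length $n$, elements $s_n\in E_n$ and bits $\varepsilon_n\in 2$ such that
$$E_0=\{\emptyset\},\qquad E_{n+1}=\{s\cat j: s\in E_n,\ j\leq n\}\cup\{s_n\cat *\}.$$
By bookkeeping, we arrange the following.\medskip

\noindent (D) For all $s\in\bigcup_m E_m$ and $\varepsilon\in 2$, there is $n\geq|s|$ with $s_n=s\cat 0^{n-|s|}$ and $\varepsilon_n=\varepsilon$.

\begin{defis}
(a) $\E$ is the compact space of the sequences $e$ such that $e\res n\in E_n$ for all $n$.\smallskip

\noindent (b) For $e\in\E\cup\bigcup_n E_n$, $\lambda(e)$ is the sequence of the bits $\varepsilon_n$ for which $e(n)=*$, listed by increasing $n$.\smallskip

\noindent (c) For such an $e$, $p_i(e)$ is obtained from $e$ by replacing with $i$ each $*$ occurring at a position $n\geq i$. We put $K_i=p_i[\E]=E_i\times\prod_{n\geq i}\{0,\ldots,n\}$.
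\end{defis}

We have $e(n)=*$ exactly when $p_0(e)(n)\neq p_1(e)(n)$. So $e\mapsto(p_i(e))_{i<d}$ identifies $\E$ with a closed subset of $\prod_{i<d}K_i$. By compactness, each $p_i:\E\to K_i$ is a quotient map. Hence a continuous $u:\E\to X$ is rectangular if and only if $p_i(e)=p_i(e')$ implies $u(e)_i=u(e')_i$, for each $i<d$.

The first lemma shows that the tests survive changes of topology.

\begin{lem}
Let $D_i$ be comeager in $K_i$, for $i<d$. There is a continuous $\varphi:Z\to\E$ such that $\lambda(\varphi(z))=\bar z$ and $p_i(\varphi(z))\in D_i$ for all $z$ and $i$. In particular, if $u$ is rectangular and $\tau$ is a refinement, we can choose $\varphi$ so that $u\circ\varphi$ is continuous into $X^\tau$.
\end{lem}

\pf Let $(D_{i,m})_m$ be a decreasing sequence of dense open sets whose intersection is contained in $D_i$. We define $t_b\in\bigcup_nE_n$ for $b\in 3^{<\omega}$, with $|t_b|\geq|b|$ and $\lambda(t_b)=\bar b$. Put $t_\emptyset=\emptyset$.

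Let $|b|=m$ and $c\in 3$. If $c=2$, put $t=t_b\cat 0$. Otherwise put $t=s_n\cat *$, where $n$ is given by (D) for $t_b$ and $c$. For $i\leq m$ we have $|t|>i$. So the finite extensions of $p_i(t)$ in $K_i$ are the words $p_i(t\cat w)=p_i(t)\cat w$, where $t\cat w\in\bigcup_nE_n$ and $w$ contains no $*$. Treating the indices one at a time, we find such a $w$ with $K_i\cap N_{p_i(t\cat w)}\subseteq D_{i,m}$ for all $i<\min(d,m+1)$. Put $t_{b\cat c}=t\cat w$. Then $\varphi(z)=\bigcup_m t_{z\res m}$ is as required.

For the last assertion, $u_i$ is Borel into $(X_i,\tau_i)$, hence continuous on a comeager set $D_i$.\epf

The next proof follows B. Miller's classical proof of the $\mathbb{G}_0$-dichotomy (see [Mi]). The difference is that we place on each edge a whole map $h_\gamma$, and not merely a point of $X$.

\begin{thm}
Let $(\gamma,z)\mapsto h_\gamma(z)$ be continuous from $\omega^\omega\times Z$ into $X$. Assume that, for every refinement $\tau$, some $h_\gamma$ is continuous into $X^\tau$. Then there are continuous maps $g:\E\to\omega^\omega$ and $a:\E\to Z$ such that $\overline{a(e)}=\lambda(e)$ for all $e$, and $e\mapsto h_{g(e)}(a(e))$ is rectangular.
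\end{thm}

\pf Put $P_\tau=\{\gamma: h_\gamma\in C(Z,X^\tau)\}$. The inclusion of $C(Z,X^\tau)$ into $C(Z,X)$ is a continuous injection between Polish spaces, so $P_\tau$ is Borel. For $L$ finite, call ${\cal C}\subseteq(\omega^\omega)^L$ {\it large} if it meets $P_\tau^L$ for every $\tau$. Countably many refinements have a common refinement. So if a countable union is large, then one of its terms is large; and if $\cal C$ is large, then so is ${\cal C}\cap P_\tau^L$.

For $b\in 3^{<\omega}$, write $h_\gamma(b)$ for $h_\gamma(b\cat 222\ldots)$. We construct $a_s\in 3^{<\omega}$ and $g_s\in\omega^n$, for $s\in E_n$. Both will increase strictly with $s$, and we will have $\overline{a_s}=\lambda(s)$. We require that the closed set ${\cal C}_n$ of all $c\in(\omega^\omega)^{E_n}$ satisfying the following two conditions be large:
$$\begin{array}{ll}
(i) & g_s\subseteq c(s)\mbox{ for }s\in E_n,\\
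(ii) & h_{c(s)}(a_s)_i=h_{c(t)}(a_t)_i\mbox{ whenever }s,t\in E_n,\ i<d\mbox{ and }p_i(s)=p_i(t).
\end{array}$$
We start with $a_\emptyset=g_\emptyset=\emptyset$. The set ${\cal C}_0$ is large by hypothesis.\medskip

Assume that level $n$ is constructed. Put $s=s_n$, $I=\{i<d: i\leq n\}$ and $b_m=a_s\cat 2^m\cat\varepsilon_n$, where $2^m$ is a block of $m$ 2's. For $c\in(\omega^\omega)^{E_{n+1}}$ and $j\leq n$, put $c_j(t)=c(t\cat j)$. Let ${\cal D}_m$ be the set of all $c$ such that
$$c_0,\ldots,c_n\in{\cal C}_n,\qquad g_s\subseteq c(s\cat *),\qquad h_{c(s\cat *)}(b_m)_i=h_{c_i(s)}(a_s)_i\ \mbox{ for }i\in I.$$
We claim that some ${\cal D}_m$ is large. If not, there is a $\tau$ such that no ${\cal D}_m$ meets $P_\tau^{E_{n+1}}$. The set ${\cal C}={\cal C}_n\cap P_\tau^{E_n}$ is large and Borel. So $M=\{c(s): c\in{\cal C}\}$ is analytic and meets $P_\sigma$ for every refinement $\sigma$. Consider the analytic sets
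$$A_i=\{h_\gamma(a_s)_i:\gamma\in M\}\quad(i\in I),\qquad R=\{(h_\gamma(b_m)_i)_{i\in I}:\gamma\in M,\ m\in\omega\}.$$
The set $R$ is disjoint from $\prod_{i\in I}A_i$. Indeed, a common point gives $m$, $\gamma\in M$ and $c_i\in\cal C$, for $i\in I$, with $h_\gamma(b_m)_i=h_{c_i(s)}(a_s)_i$. Choosing the remaining $c_j$ arbitrarily in $\cal C$ and putting $c(s\cat *)=\gamma$, we would get a point of ${\cal D}_m\cap P_\tau^{E_{n+1}}$.

Applying the separation theorem to one coordinate at a time, we find Borel sets $B_i\supseteq A_i$ such that $\prod_{i\in I}B_i$ is disjoint from $R$. Take a refinement $\sigma$ making the $B_i$ open, and $\gamma\in M\cap P_\sigma$. Then $h_\gamma(b_m)$ tends to $h_\gamma(a_s)$ in $X^\sigma$. So, for large $m$, the point $(h_\gamma(b_m)_i)_{i\in I}$ of $R$ lies in $\prod_{i\in I}B_i$. This contradiction proves the claim.\medskip

Fix $m$ with ${\cal D}_m$ large. Put $a_{t\cat j}=a_t\cat 2$ and $a_{s\cat *}=b_m$. Every $c\in{\cal D}_m$ satisfies $(ii)$ at level $n+1$. To see this, take two distinct elements of $E_{n+1}$ with the same image under $p_i$. If both end with the same $j$, we use $c_j\in{\cal C}_n$. Otherwise they are $s\cat *$ and $t\cat i$, with $i\in I$ and $p_i(t)=p_i(s)$, and then
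$$h_{c(s\cat *)}(b_m)_i=h_{c_i(s)}(a_s)_i=h_{c_i(t)}(a_t)_i.$$
The map $c\mapsto(c(t)\res(n+1))_{t\in E_{n+1}}$ takes countably many values. So it has a constant value $(g_t)_{t\in E_{n+1}}$ on a large subset of ${\cal D}_m$. This subset is contained in ${\cal C}_{n+1}$, and the construction is complete.\medskip

Put $g(e)=\bigcup_ng_{e\res n}$, $a(e)=\bigcup_na_{e\res n}$ and $u(e)=h_{g(e)}(a(e))$. These maps are continuous, and $\overline{a(e)}=\lambda(e)$. Choose $c^n\in{\cal C}_n$ for each $n$. By $(i)$, we have $u(e)=\lim_nh_{c^n(e\res n)}(a_{e\res n})$. By $(ii)$, $p_i(e)=p_i(e')$ implies $u(e)_i=u(e')_i$. So $u$ is rectangular.\epf

\section{Analytic families of reductions.}

In this section $Q$ is a bqo. We show that a pattern can be reduced, uniformly, to its restrictions to the comeager sets of a suitable topology. It will then be enough to check a reduction on a comeager set, and this can be certified in an analytic way. Topologies of this kind were constructed for the Borel classes by T. M\'atrai [Ma]. A related definability result for bqo-valued functions is the extension of Louveau's theorem in [Ki-S].\bigskip

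We first recall the classes of [Ki-M]. {\it Terms} are built from the elements of $Q$ by the operations $\bigsqcup_{n}T_n$, $S^\to T$ and $\langle T\rangle_\eta$, for $2\leq\eta<\omega_1$. For $W$ zero-dimensional Polish, we define a class $\Sigma_T(W)$ of functions $A:W\to Q$ as follows.\smallskip

\noindent - $A\in\Sigma_q(W)$ if $A$ is constantly $q$.

\noindent - $A\in\Sigma_{\bigsqcup_nT_n}(W)$ if there is a clopen partition $(W_n)$ of $W$ with $A\res W_n\in\Sigma_{T_n}(W_n)$.

\noindent - $A\in\Sigma_{S^\to T}(W)$ if there is an open $V$ with $A\res V\in\Sigma_T(V)$ and $A\res(W\setminus V)\in\Sigma_S(W\setminus V)$.

\noindent - $A\in\Sigma_{\langle T\rangle_\eta}(W)$ if $A=B\circ D$, where $D:W\to\omega^\omega$ is $\bS^0_\eta$-measurable and $B\in\Sigma_T(\omega^\omega)$.\smallskip

\noindent Empty pieces are allowed. By induction, these classes are closed under precomposition with continuous maps. Every nonempty zero-dimensional Polish space is homeomorphic to a retract of $\omega^\omega$. So the following results, stated for $\omega^\omega$ in the references, hold for all these spaces.

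\begin{thm}
(a) {\rm [vE-M-S]} $\leq_W$ is a well-quasi-order on the $Q$-valued Borel functions.\smallskip

\noindent (b) {\rm [Ki-M]} For every $Q$-valued Borel function $A$, there are a term $T$ and $\Omega\in\Sigma_T(\omega^\omega)$ such that $A\equiv_W\Omega$ and every $\Sigma_T$ function is $\leq_W\Omega$.\smallskip

\noindent (c) {\rm [Ki-M]} Every $Q$-valued Borel function is Wadge equivalent to a countable direct sum of patterns.
\end{thm}

In [Ki-M] only the ordinals $\eta=1+\omega^\alpha$ are used. The complete function attached to a tree term is conciliatory, and the one attached to a forest is a direct sum of these. Conciliatory functions are defined there on $\omega^{\leq\omega}$. Coding $k$ by $0^k1$ turns them into equivalent patterns, and this gives (c).\bigskip

The next lemma is a Vaught transform argument, close to the proof in [Se] that these hierarchies are preserved by open maps. Say that $U\subseteq W\times\omega^\omega$ is {\it almost open over} $W$ if $U$ is $G_\delta$ and there is an open $\hat U\supseteq U$ such that each section $U_w$ is nonempty and dense in $\hat U_w$.

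\begin{lem}
Let $W$ be zero-dimensional Polish, $U$ almost open over $W$, and $A\in\Sigma_T(U)$. There is $A'\in\Sigma_T(W)$ such that $\{b\in U_w: A(w,b)=A'(w)\}$ is nonmeager for every $w\in W$.
\end{lem}

\pf We argue by induction on $T$. The constant case is clear. Note that a relatively open $V\subseteq U$ has an open projection $\Pi[V]$ on $W$, and is almost open over it.

Let $T=\bigsqcup_nT_n$, with partition $(U_n)$. Take a clopen partition $(W_n)$ of $W$ with $W_n\subseteq\Pi[U_n]$, and apply the induction hypothesis to each $U_n\cap(W_n\times\omega^\omega)$.

Let $T=S^\to T'$, with open set $V$. Apply the hypothesis for $T'$ to $V$, over $\Pi[V]$. Apply the hypothesis for $S$ to the part of $U$ lying over $W\setminus\Pi[V]$, which is contained in $U\setminus V$.

Finally let $T=\langle S\rangle_\eta$ and $A=B\circ D$. For $t\in\omega^{<\omega}$, write $D^{-1}(N_t)=U\cap\bigcup_jC_{t,j}$, where each $C_{t,j}$ is $\bP^0_\zeta$ in $W\times\omega^\omega$ for some $\zeta<\eta$. By [K, 22.22], the set
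$$W_{t,j,s}=\{w: (C_{t,j})_w\mbox{ is comeager in }N_s\}$$
is also $\bP^0_\zeta$. By [K, 22.18 and 22.20], there is a finer zero-dimensional Polish topology on $W$, consisting of $\bS^0_\eta$ sets, in which all the $W_{t,j,s}$ are open. Call this space $W'$.

The set $O_t=\hat U\cap\bigcup_{j,s}W_{t,j,s}\times N_s$ is open in $W'\times\omega^\omega$. Each of its sections differs from that of $D^{-1}(N_t)$ by a meager set. Hence $O_t\cap O_{t'}=\emptyset$ for incompatible $t,t'$, and $U'=\bigcap_n\bigcup_{t\in\omega^n}O_t$ is almost open over $W'$. The equations $D'^{-1}(N_t)=U'\cap O_t$ define a continuous $D':U'\to\omega^\omega$. For each $w$, the maps $D(w,\cdot)$ and $D'(w,\cdot)$ agree on a comeager subset of $\hat U_w$. So the induction hypothesis, applied to $B\circ D'$, gives $A'\in\Sigma_S(W')$ with the required category property.

Let $\iota:W'\to\omega^\omega$ be a closed embedding and $\varrho$ a retraction onto its range. Then $A'=(A'\circ\iota^{-1}\circ\varrho)\circ\iota$, and $\iota$ is $\bS^0_\eta$-measurable on $W$. Thus $A'\in\Sigma_T(W)$.\epf

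\begin{lem}
Let $G$ be a pattern, and let $A:Z\times\omega^\omega\to Q$ be Borel with $A\leq_WG$. There is $z\in Z$ such that $\{b: A(z,b)\leq G(z)\}$ is nonmeager.
\end{lem}

\pf Take $T$ and $\Omega$ for $G$ as in Theorem 2.1(b). Then $A$ is pointwise below a function in $\Sigma_T(Z\times\omega^\omega)$. By Lemma 2.2, there is $A'\in\Sigma_T(Z)$ such that $\{b: A(z,b)\leq A'(z)\}$ is nonmeager for every $z$. There is a continuous $r:Z\to Z$ with $A'\leq G\circ r$.

Define $z$ by recursion. Suppose that $z\res n$ is known and that $k$ symbols have been copied so far. If $r(\cdot)(k)$ is constant on $N_{z\res n}$, copy its value as $z(n)$. Otherwise put $z(n)=2$. By continuity, every symbol of $r(z)$ is eventually copied. So $\bar z=\overline{r(z)}$, and $A'(z)\leq G(r(z))=G(z)$.\epf

We now exchange the roles of the arbitrary point and the generic point. The proof uses J. Stern's method of counting the forcing types of bounded rank [St].

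\begin{lem}
Let $Y_0,Y_1$ be nonempty Polish spaces and $S\subseteq Y_0\times Y_1$ Borel. Assume that, for every continuous $\pi:\omega^\omega\to Y_1$, there is $x\in Y_0$ such that $(x,\pi(b))\in S$ for comeager many $b$. Then there is a continuous $\pi':\omega^\omega\to Y_0$ such that, for every $y\in Y_1$, we have $(\pi'(b),y)\in S$ for comeager many $b$.
\end{lem}

\pf Pulling $S$ back by continuous surjections, we may assume that $Y_0=Y_1=\omega^\omega$. The hypothesis is $\Pi^1_2$ and the conclusion is $\Sigma^1_2$ in a code for $S$. By Shoenfield's theorem, both are absolute for generic extensions.

Call {\it name} a pair $(\PP,\dot x)$, where $\PP$ is a forcing notion with a largest element 1 and $\dot x$ is a $\PP$-name for an element of $\omega^\omega$. We use the following standard fact.\smallskip

\noindent $(\dagger)$ If $\PP$ is countable, there is a continuous $\pi:\omega^\omega\to\omega^\omega$ such that, for every Borel $B$, the set $\pi^{-1}(B)$ is comeager if and only if $\PP$ forces $\dot x\in B$.\smallskip

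\noindent Indeed, put $q_\emptyset=1$, and let $(q_{t\cat n})_n$ enumerate the conditions below $q_t$ which decide $\dot x(|t|)$. Then $t\mapsto q_t$ is a projection from Cohen forcing to $\PP$. We let $\pi(b)$ be the real decided by the conditions $q_{b\res n}$.\medskip

Say that $(\PP,\dot x)$ {\it beats} $(\PP',\dot y)$ if $\PP\times\PP'$ forces $(\dot x,\dot y)\in S$. For every large enough ordinal $\kappa$, some name $(\PP_\kappa,\dot x_\kappa)$ beats all the names in $V_\kappa$. To see this, let $\PP_\kappa$ make $V_\kappa$ countable. In the extension, $(\dagger)$ attaches maps $\pi_n$, $n\in\omega$, to these names. The hypothesis, applied there to $n\cat b\mapsto\pi_n(b)$, gives a real $x$. Let $\dot x_\kappa$ be a name for such a real, and apply the product lemma.\medskip

For a name $(\PP,\dot x)$ and $q\in\PP$, define
$$t_0(q)=\{s\in\omega^{<\omega}: q\Vdash s\subseteq\dot x\},\qquad t_\eta(q)=\{(t_\zeta(r))_{\zeta<\eta}: r\leq q\}\quad(\eta>0).$$
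For fixed $\eta$, the possible values of $t_\eta$, over all names, form a set. We claim that for every Borel $B\subseteq\omega^\omega\times\omega^\omega$ there is $\eta$ such that the truth of
$$(q,q')\Vdash_{\PP\times\PP'}(\dot x,\dot y)\in B$$
depends only on $t_\eta(q)$ and on $(\PP',\dot y,q')$. For $B=N_s\times N_t$, take $\eta=0$. The Borel sets are generated from these sets by the operation $(B_n)_n\mapsto\neg\bigcup_nB_n$. A condition forces membership in $\neg\bigcup_nB_n$ exactly when none of its extensions forces membership in some $B_n$. So any $\eta$ above the ordinals attached to the $B_n$ works. This proves the claim.

Take $\eta$ for $B=S$. There is an unbounded class of ordinals $\kappa$ for which $t_\eta(1)$, computed for $(\PP_\kappa,\dot x_\kappa)$, has the same value. Let $(\PP,\dot x)$ be one of the corresponding names. By the claim, it beats every name.\medskip

Let $V[H]$ be a generic extension in which $\PP$ is countable, and let $\pi'$ be given there by $(\dagger)$. Each real $y\in V[H]$ has a name in $V$, and this name is beaten by $(\PP,\dot x)$. By the product lemma, $\PP$ forces over $V[H]$ that $(\dot x,y)\in S$. So $(\pi'(b),y)\in S$ for comeager many $b$. The conclusion holds in $V[H]$, hence in $V$.\epf

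\begin{lem}
Let $G$ be a pattern. There is a finer Polish topology $\cal T$ on $Z$ such that, for every continuous $\rho:Z\to Z$, the set $\{z: G(\rho(z))\leq G(z)\}$ is $\cal T$-nonmeager.
\end{lem}

Here and below, continuity of maps defined on $Z$ refers to the usual topology, unless $\cal T$ is mentioned.\bigskip

\pf Let $S=\{(\rho,z)\in C(Z,Z)\times Z: G(\rho(z))\not\leq G(z)\}$. If $\pi'$ satisfied the conclusion of Lemma 2.4, then $A(z,b)=G(\pi'(b)(z))$ would contradict Lemma 2.3. So there is a continuous $\pi:\omega^\omega\to Z$ such that each of the sets in the statement has a nonmeager preimage under $\pi$. It remains to find $\cal T$ such that $\cal T$-meager sets have meager preimages.

Let $\cal I$ be the $\sigma$-ideal of the Borel subsets of $Z$ with meager preimage. It is ccc. So, for $t\in\omega^{<\omega}$, among the Borel sets whose preimage is comeager in $N_t$ there is one, $B_t$, which is least modulo $\cal I$. Let ${\cal T}_0$ be a finer Polish topology making the $B_t$ open. Let $O$ be the largest ${\cal T}_0$-open set in $\cal I$, and let $\cal T$ be the Polish topology generated by ${\cal T}_0$ and $Z\setminus O$.

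Let $C\notin\cal I$ be $\cal T$-closed. Then $C\setminus O$ is ${\cal T}_0$-closed, and its preimage is comeager in some $N_t$. So $B_t\setminus(C\setminus O)$ is a ${\cal T}_0$-open member of $\cal I$, and is contained in $O$. Thus $C$ contains the nonempty $\cal T$-open set $B_t\setminus O$. Hence all $\cal T$-closed nowhere dense sets are in $\cal I$.\epf

We need a convenient parametrization of comeager sets. Let $\cal T$ be any finer Polish topology on $Z$. Let $(O_n)$ enumerate a basis of $\cal T$ containing $\emptyset$, each member being repeated infinitely often.

\begin{defis}
(a) An integer $k$ is {\rm legal at} $s\in 3^n$ if $O_k\subseteq O_n\cap N_s$, and $O_k$ is nonempty in case $O_n\cap N_s$ is nonempty.\smallskip

\noindent (b) $\Delta$ is the Polish space of the maps $\delta:3^{<\omega}\to\omega$ such that $\delta(s)$ is legal at $s$ for all $s$. For $\delta\in\Delta$, we put
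$$D_\delta=\{z: z\in O_{\delta(z\res n)}\mbox{ for infinitely many }n\}.$$
\end{defis}

Since $D_\delta=\bigcap_m\bigcup_{|s|\geq m}O_{\delta(s)}$, this set is $\cal T$-comeager.

\begin{lem}
Let $G$ and $\cal T$ be as in Lemma 2.5. There is a continuous map $(\delta,a)\mapsto\chi_\delta(a)$ from $\Delta\times Z$ into $Z$ such that $\chi_\delta(a)\in D_\delta$ and $G(a)\leq G(\chi_\delta(a))$.
\end{lem}

\pf Consider the following game. In round $n$, Player I plays $a(n)\in 3$ and an integer $k_n$ legal at $z\res n$. Then Player II plays $z(n)\in 3$. Player II wins if $G(a)\leq G(z)$ and $z\in O_{k_n}$ for infinitely many $n$. This game is Borel, hence determined.

A strategy for I gives a continuous $\rho:Z\to Z$ and a $\delta\in\Delta$ such that his moves against $z$ are $a=\rho(z)$ and $k_n=\delta(z\res n)$. By Lemma 2.5, some $z\in D_\delta$ satisfies $G(\rho(z))\leq G(z)$, and this $z$ defeats the strategy. So II has a winning strategy. Let $\chi_\delta(a)$ be her answer when I plays $a$ and $k_n=\delta(z\res n)$.\epf

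\begin{lem}
Let $\cal T$ be any finer Polish topology on $Z$, $Y$ a Polish space, and $C\subseteq Y\times Z$ analytic. There is an analytic $C^*\subseteq Y\times\Delta$ such that\smallskip

\noindent (a) if $(y,\delta)\in C^*$, then $D_\delta\subseteq C_y$,\smallskip

\noindent (b) if $C_y=Z$, then $(y,\delta)\in C^*$ for some $\delta$.
\end{lem}

\pf Let $C$ be the projection of a closed set $\tilde C\subseteq Y\times Z\times\omega^\omega$. Put $(y,\delta)\in C^*$ if there is a length-preserving map $w:3^{<\omega}\to\omega^{<\omega}$ such that
$$\begin{array}{ll}
(i) & w(s)\mbox{ and }w(t)\mbox{ are compatible whenever }O_{\delta(s)}\cap O_{\delta(t)}\neq\emptyset,\\
(ii) & \tilde C_y\mbox{ meets }N_s\times N_{w(s)}\mbox{ whenever }O_{\delta(s)}\neq\emptyset.
\end{array}$$
This set is analytic.

(a) Let $z\in D_\delta$. By $(i)$, the words $w(z\res n)$ for which $z\in O_{\delta(z\res n)}$ are initial segments of a single $\beta\in\omega^\omega$. By $(ii)$, and since $\tilde C_y$ is closed, $(z,\beta)\in\tilde C_y$.

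(b) By the Jankov--von Neumann theorem, there is a $\cal T$-Baire measurable $\beta:Z\to\omega^\omega$ whose graph is contained in $\tilde C_y$. It is $\cal T$-continuous on a $\cal T$-dense set $D$. Let $s\in 3^n$. If $O_n\cap N_s\neq\emptyset$, choose a legal $\delta(s)$ such that $\beta(\cdot)\res n$ is constant on $D\cap O_{\delta(s)}$, and let $w(s)$ be this constant. Otherwise choose $\delta(s)$ with $O_{\delta(s)}=\emptyset$, and any $w(s)\in\omega^n$. Conditions $(i)$ and $(ii)$ follow from the density of $D$.\epf

\section{Applications to potential Wadge classes.}

We first combine the two previous sections: a reduction which exists for each refinement separately can be made rectangular.

\begin{thm}
Let $Q$ be a bqo, $G$ a pattern, and $(A_q)_{q\in Q}$ analytic subsets of $X$ such that $q\leq q'$ implies $A_{q'}\subseteq A_q$. The following are equivalent:\smallskip

\noindent (a) for every refinement $\tau$, there is a continuous $h:Z\to X^\tau$ with $h(z)\in A_{G(z)}$ for all $z$,\smallskip

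\noindent (b) there is a rectangular $u:\E\to X$ with $u(e)\in A_{G(\lambda(e))}$ for all $e$.
\end{thm}

\pf Lemma 1.2 shows that (b) implies (a). Assume (a). Take $\cal T$ and $\chi$ from Lemmas 2.5 and 2.7. Apply Lemma 2.8 to the analytic set
$$C=\{(h,z)\in C(Z,X)\times Z: h(z)\in A_{G(z)}\},$$
and put ${\cal H}=\{h\circ\chi_\delta: (h,\delta)\in C^*\}$. This is an analytic subset of $C(Z,X)$. If $(h,\delta)\in C^*$ and $z\in Z$, then $\chi_\delta(z)\in D_\delta\subseteq C_h$, so
$$h(\chi_\delta(z))\in A_{G(\chi_\delta(z))}\subseteq A_{G(z)}.$$
If $h$ is given by (a) for $\tau$, then $C_h=Z$. So $h\circ\chi_\delta\in\cal H$ for some $\delta$, and this map is continuous into $X^\tau$. Theorem 1.3 therefore applies to a continuous parametrization $(h_\gamma)$ of $\cal H$. It gives a rectangular map $u$ with $u(e)=h_{g(e)}(a(e))\in A_{G(a(e))}=A_{G(\lambda(e))}$.\epf

Lecomte's theorem follows, with the Cantor spaces $K_i$ as factors. Let $Q=\{0,1\}$ be an antichain and $\Gamma$ a non self-dual class. By Theorem 2.1(c) and Wadge's lemma, there is a pattern $G$ such that $G^{-1}(0)$ is complete for the dual class. By [Lo-SR2], statement (a) says exactly that $A_0$ is not separable from $A_1$ by a $\pot(\Gamma)$ set.

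\begin{thm}
Let $Q$ be a bqo and $F:X\to Q$ Borel.\smallskip

\noindent (a) Among the functions $F^\tau$ there is one, $F^*$, of least Wadge degree.\smallskip

\noindent (b) For every pattern $G$, we have $G\sqsubseteq F$ if and only if $G\leq_WF^*$.\smallskip

\noindent (c) There are patterns $G_n\sqsubseteq F$ such that $F^*\equiv_W\bigoplus_nG_n$.
\end{thm}

\pf (a) If $\sigma$ is finer than $\tau$, then $F^\sigma\leq_WF^\tau$. So the family $(F^\tau)$ is directed downwards. By Theorem 2.1(a) it has a minimal element, which is then least.

(b) Apply Theorem 3.1 to $A_q=\{x: q\leq F(x)\}$.

(c) Apply Theorem 2.1(c) to $F^*$, and use (b).\epf

\begin{thm}
Let $Q$ be a bqo and $\Gamma$ a Wadge ideal of $Q$-valued functions. There is a finite set $\cal G$ of patterns, pairwise $\leq_W$-incomparable, such that for any $d$, any $X$ and any Borel $F:X\to Q$, exactly one of the following holds:\smallskip

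\noindent (a) $F$ is $\pot(\Gamma)$,\smallskip

\noindent (b) $G\sqsubseteq F$ for some $G\in\cal G$.
\end{thm}

\pf By Theorem 2.1(a), there is a finite antichain $\cal G$ of patterns outside $\Gamma$ such that every pattern outside $\Gamma$ is above a member of $\cal G$. Note that $F$ is $\pot(\Gamma)$ if and only if $F^*\in\Gamma$.

If $G\in\cal G$ and $G\sqsubseteq F$, then $G\leq_WF^*$, so $F^*\notin\Gamma$. Conversely, assume that $F^*\notin\Gamma$. Since $\Gamma$ is closed under countable sums, one of the patterns $G_n$ of Theorem 3.2(c) is outside $\Gamma$. So some $G\in\cal G$ satisfies $G\leq_WG_n\leq_WF^*$, and $G\sqsubseteq F$.\epf

No member of $\cal G$ can be omitted. Indeed, let $\varrho$ be a retraction of $\prod_{i<d}K_i$ onto $\E$, and put $F_G=G\circ\lambda\circ\varrho$. Then $F_G\leq_WG$ and $G\sqsubseteq F_G$, so $F_G^*\equiv_WG$. Thus $G$ is the only member of $\cal G$ which reduces to $F_G$.\bigskip

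The tests also show that changes of variables more complicated than Borel ones do not lower the complexity. Call $\psi:X_i\to\omega^\omega$ {\it admissible} if $\psi\circ v$ is Baire measurable for every continuous $v:2^\omega\to X_i$. All $\sigma(\bS^1_1)$-measurable maps are admissible.

\begin{cor}
Let $Q$ be a bqo, $W$ zero-dimensional Polish, and $F:X\to Q$, $B:W\to Q$ Borel. Assume that there are admissible maps $\psi_i$ and a continuous $r:\prod_{i<d}\psi_i[X_i]\to W$ such that $F(x)\leq B(r((\psi_i(x_i))_{i<d}))$ for all $x$. Then $F^\tau\leq_WB$ for some refinement $\tau$.
\end{cor}

\pf Let $G\sqsubseteq F$, witnessed by $(u_i)$. Each $\psi_i\circ u_i$ is continuous on a comeager set, so Lemma 1.2 gives $G\leq_WB$. By Theorem 3.2(c), $F^*\leq_WB$.\epf

These results do not extend to arbitrary countable partitions.

\begin{prop}
Let $Q$ be a countably infinite antichain and $d=2$. There are Borel functions $F:X\to Q$ and $B$ such that every pattern $G\sqsubseteq F$ satisfies $G\leq_WB$, but $F^\tau\not\leq_WB$ for every refinement $\tau$.
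\end{prop}

\pf Take $Q=\omega^{<\omega}\cup\{\infty\}$. For $\alpha\in\omega^\omega$, put $\ell(\alpha,n)=\alpha\res n$ if $n<\omega$, and $\ell(\alpha,\omega)=\infty$. For $x,y\in 2^\omega$, let $\nu(x,y)\in\omega+1$ be the length of their longest common initial segment. The map $\nu$ is continuous. Let $P\subseteq\omega^\omega\times\omega^\omega$ be closed, with nonempty vertical sections and no Borel uniformization ([K, 18.17]). Define $B$ on $P\times(\omega+1)$ and $F$ on $(\omega^\omega\times 2^\omega)\times 2^\omega$ by
$$B(\alpha,\beta,n)=\ell(\alpha,n),\qquad F((\alpha,x),y)=\ell(\alpha,\nu(x,y)).$$
If $\psi$ is a $\sigma(\bS^1_1)$-measurable uniformization of $P$, then $F((\alpha,x),y)=B(\alpha,\psi(\alpha),\nu(x,y))$. As in the previous proof, Lemma 1.2 shows that $G\sqsubseteq F$ implies $G\leq_WB$.

Suppose that $r$ reduces $F^\tau$ to $B$. Since $2^\omega$ is uncountable, there are a point $x$ and points $x_k\neq x$ which tend to $x$ for $\tau_1$. Fix $\alpha$, and write
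$$r((\alpha,x),x_k)=(\alpha_k,\beta_k,n_k),\qquad r((\alpha,x),x)=(\alpha',\beta,n).$$
Then $n_k=\nu(x,x_k)$ tends to infinity and $\alpha_k\res n_k=\alpha\res n_k$. By continuity, $\alpha'=\alpha$. So $\alpha\mapsto\beta$ is a Borel uniformization of $P$, which is absurd.\epf

We finish with functions into Polish spaces. Fix a bijection $\langle\cdot,\cdot\rangle:\omega^2\to\omega$. For $w\in 2^{\leq\omega}$, put
$$J(w)=\{n: w(\langle n,j\rangle)\mbox{ is defined and equal to }1\mbox{ for some }j\},$$
viewed as a point of $2^\omega$. For $z\in 3^{\leq\omega}$, put $J(z)=J(\bar z)$. For $s\in 3^{<\omega}$ and $R\subseteq\omega$ finite, put
$$[s,R]=\{z\in N_s: J(z)\cap R=\emptyset\}.$$
This set is nonempty exactly when $J(s)\cap R=\emptyset$, and it then contains $s\cat 000\ldots$ and $s\cat 222\ldots$. These sets form a basis of a finer Polish topology $\cal T$ on $Z$. We enumerate the pairs $(s,R)$, each infinitely often, and use the resulting sequence $(O_n)$ in Definitions 2.6.

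\begin{lem}
(a) $J$ is not countably continuous on $Z$.\smallskip

\noindent (b) There are a continuous map $(\delta,a)\mapsto\chi_\delta(a)$ from $\Delta\times Z$ into $Z$ and a partial continuous map $\Theta$ such that $\chi_\delta(a)\in D_\delta$ and $J(a)=\Theta(\delta,a,J(\chi_\delta(a)))$.
\end{lem}

\pf (a) If $Z$ is covered by countably many sets, then one of them, $M$, is $\cal T$-dense in a nonempty $[s,R]$. Pick $n\notin R\cup J(s)$ and $z\in M\cap[s,R\cup\{n\}]$. For each $k\geq|s|$, the set $M$ contains a point $z'\in[z\res k,R]$ with $n\in J(z')$. So $J\res M$ is discontinuous at $z$.\medskip

(b) This is a finite injury construction. We build $\chi_\delta(a)$ as the union of a growing word $w$. To {\it enumerate} $n$ is to append some 0's and a 1 to $w$, so as to add $n$ and nothing else to $J(w)$. At the end of stage $k$ we have distinct markers $n_0,\ldots,n_k$ and finite sets $R_0,\ldots,R_k$ such that, for all $i\leq k$,
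$$J(w)\cap R_i=\emptyset,\qquad n_i\notin\bigcup_{l<i}R_l,\qquad n_i\in J(w)\Leftrightarrow i\in J(a\res k).$$
At stage $k$, let $j$ be the least integer below $k$ in $J(a\res k)\setminus J(a\res(k-1))$, and let $j=k$ if there is none. Discard $R_i$ for $i\geq j$, and $n_i$ for $i>j$. Then perform the following two steps for $i=j,\ldots,k$ in turn.\smallskip

\noindent - If $n_i$ is undefined, let it be the least integer outside $J(w)\cup\bigcup_{l<i}(R_l\cup\{n_l\})$. In either case, enumerate $n_i$ if $i\in J(a\res k)$.\smallskip

\noindent - Put $R=\bigcup_{l<i}R_l\cup(\{n_0,\ldots,n_i\}\setminus J(w))$. Take the least index $n>|w|$ of the pair $(w,R)$, and pad $w$ with 2's to a word $s$ of length $n$. Then $O_{\delta(s)}=[w',R']$ is a nonempty subset of $[w,R]\cap N_s$. So $w'$ extends $s$ and $J(w')\cap R=\emptyset$. Replace $w$ with $w'$, and put $R_i=R'$.\smallskip

The three conditions are preserved. Each stage uses finitely many values of $\delta$ and $a$, so $\chi$ is continuous. Each $R_i$ is discarded only finitely often, and its final definition puts $\chi_\delta(a)$ in the corresponding $O_{\delta(s)}$. Distinct values of $i$ give words $s$ of distinct lengths. Hence $\chi_\delta(a)\in D_\delta$.

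To recover $J(a)$, suppose that $J(a)\cap i$ is known. Search for $k\geq i$ such that $J(a\res k)\cap i=J(a)\cap i$. The marker $n_i$ is never discarded after stage $k$, and $i\in J(a)$ if and only if $n_i\in J(\chi_\delta(a))$. This procedure defines $\Theta$.\epf

We will use the dichotomy of S. Solecki [So], in the form proved for all Borel functions in [P-S]. Let ${\sf P}:(\omega+1)^\omega\to\omega^\omega$ act on each coordinate by $\omega\mapsto 0$ and $n\mapsto n+1$. If a Borel measurable map $f$ between Polish spaces is not countably continuous, then there are topological embeddings $\phi$ and $\psi$ such that $f\circ\phi=\psi\circ{\sf P}$. Alternative (b) below is modeled on the form of this dichotomy used in [Lu].

\begin{thm}
Let $Y$ be Polish and $f:X\to Y$ Borel measurable. Exactly one of the following holds:\smallskip

\noindent (a) $f$ is countably continuous on $X^\tau$ for some refinement $\tau$,\smallskip

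\noindent (b) there are a rectangular $u:\E\to X$ and a partial continuous map $\theta$ from $\E\times Y$ into $2^\omega$ such that $J(\lambda(e))=\theta(e,f(u(e)))$ for all $e\in\E$.
\end{thm}

\pf Assume that both hold, and take $\varphi$ from Lemma 1.2 with $u\circ\varphi$ continuous into $X^\tau$. Then $J(z)=\theta(\varphi(z),f(u(\varphi(z))))$ is countably continuous. This contradicts Lemma 3.6(a).\medskip

Let $\cal U$ be the space of the sequences $U=(U_n^0,U_n^1)_{n}$ of pairs of disjoint open subsets of $Y$, each open set being coded by a set of basic open sets whose union it is. This is a closed subset of a Cantor space. For $y\in\bigcap_n(U_n^0\cup U_n^1)$, define $U(y)\in 2^\omega$ by $y\in U_n^{U(y)(n)}$. The partial map $(U,y)\mapsto U(y)$ is continuous. Consider the Borel set
$$C=\{((h,U),z)\in(C(Z,X)\times{\cal U})\times Z: U(f(h(z)))\mbox{ is defined and equal to }J(z)\}.$$

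Assume that (a) fails, and let $\tau$ be a refinement. Take embeddings $\phi$ and $\psi$ for $f$ on $X^\tau$. Let $v(z)(n)$ be the least $k$ with $n\in J(z\res k)$, and $\omega$ if there is none. Then $h=\phi\circ v$ is continuous into $X^\tau$. The images under $\psi$ of $\{\beta:\beta(n)=0\}$ and $\{\beta:\beta(n)\neq 0\}$ are separated subsets of the metrizable space $Y$. So they are contained in disjoint open sets $U_n^0$ and $U_n^1$. For this pair, $C_{(h,U)}=Z$.

Let $C^*$ be given by Lemma 2.8, and let $\gamma\mapsto(h^\gamma,U^\gamma,\delta^\gamma)$ be a continuous parametrization of it. Put $h_\gamma=h^\gamma\circ\chi_{\delta^\gamma}$, with $\chi$ as in Lemma 3.6. By the previous paragraph and Lemma 2.8(b), the hypothesis of Theorem 1.3 holds. We get continuous maps $g$ and $a$, and a rectangular map $u(e)=h_{g(e)}(a(e))$. By Lemma 2.8(a),
$$U^{g(e)}(f(u(e)))=J(\chi_{\delta^{g(e)}}(a(e))).$$
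Since $J(a(e))=J(\lambda(e))$, the map $\theta(e,y)=\Theta(\delta^{g(e)},a(e),U^{g(e)}(y))$ satisfies (b).\epf

\section{References.}

\noindent [D-SR]\ \ G. Debs and J. Saint Raymond, {\it Borel liftings of Borel sets: some decidable and undecidable statements,} Mem. Amer. Math. Soc. 187, 876 (2007)

\noindent [Du]\ \ J. Duparc, {\it Wadge hierarchy and Veblen hierarchy, Part I: Borel sets of finite rank,} J. Symbolic Logic 66 (2001), 56-86

\noindent [vE-M-S]\ \ F. van Engelen, A. W. Miller and J. Steel, {\it Rigid Borel sets and better quasi-order theory,} Contemp. Math. 65 (1987), 199-222

\noindent [G-L-T-Z]\ \ N. Greenberg, D. Lecomte, D. Turetsky and M. Zelen\'y, {\it Topology, forcing, and graph colourings,} arXiv:2604.05554

\noindent [K]\ \ A. S. Kechris, {\it Classical descriptive set theory,} Springer-Verlag, 1995

\noindent [K-S-T]\ \ A. S. Kechris, S. Solecki and S. Todor\v cevi\'c, {\it Borel chromatic numbers,} Adv. Math. 141 (1999), 1-44

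\noindent [Ki-M]\ \ T. Kihara and A. Montalb\'an, {\it On the structure of the Wadge degrees of bqo-valued Borel functions,} Trans. Amer. Math. Soc. 371 (2019), 7885-7923

\noindent [Ki-S]\ \ T. Kihara and K. Sasaki, {\it A syntactic approach to Borel functions: some extensions of Louveau's theorem,} arXiv:2103.02950

\noindent [Le1]\ \ D. Lecomte, {\it Uniformisations partielles et crit\`eres \`a la Hurewicz dans le plan,} Trans. Amer. Math. Soc. 347 (1995), 4433-4460

\noindent [Le2]\ \ D. Lecomte, {\it On minimal non-potentially closed subsets of the plane,} Topology Appl. 154 (2007), 241-262

\noindent [Le3]\ \ D. Lecomte, {\it How can we recognize potentially $\bP^0_\xi$ subsets of the plane?,} J. Math. Log. 9 (2009), 39-62

\noindent [Le4]\ \ D. Lecomte, {\it Potential Wadge classes,} Mem. Amer. Math. Soc. 221, 1038 (2013)

\noindent [Lo-SR1]\ \ A. Louveau and J. Saint Raymond, {\it Borel classes and closed games: Wadge-type and Hurewicz-type results,} Trans. Amer. Math. Soc. 304 (1987), 431-467

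\noindent [Lo-SR2]\ \ A. Louveau and J. Saint Raymond, {\it The strength of Borel Wadge determinacy,} Cabal Seminar 81-85, Lecture Notes in Math. 1333 (1988), 1-30

\noindent [Lu]\ \ P. Lutz, {\it The Solecki dichotomy and the Posner-Robinson theorem are almost equivalent,} preprint (2023)

\noindent [Ma]\ \ T. M\'atrai, {\it On the closure of Baire classes under transfinite convergences,} Fund. Math. 183 (2004), 157-168

\noindent [Mi]\ \ B. D. Miller, {\it The graph-theoretic approach to descriptive set theory,} Bull. Symbolic Logic 18 (2012), 554-575

\noindent [P-S]\ \ J. Pawlikowski and M. Sabok, {\it Decomposing Borel functions and structure at finite levels of the Baire hierarchy,} Ann. Pure Appl. Logic 163 (2012), 1748-1764

\noindent [Se]\ \ V. Selivanov, {\it A $Q$-Wadge hierarchy in quasi-Polish spaces,} J. Symbolic Logic 87 (2022), 732-757

\noindent [So]\ \ S. Solecki, {\it Decomposing Borel sets and functions and the structure of Baire class 1 functions,} J. Amer. Math. Soc. 11 (1998), 521-550

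\noindent [St]\ \ J. Stern, {\it On Lusin's restricted continuum problem,} Ann. of Math. 120 (1984), 7-37

\end{document}
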